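\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ram}{\exists^{\mathsf{ram}}}
\newcommand{\Th}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}

\title{Ramsey Quantifiers in Linear Arithmetics\\ via Lexicographic Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Ramsey quantifier states that the graph defined by a formula contains an
infinite directed clique. Bergstr\"a\ss er, Ganardi, Lin, and Zetzsche proved
that it can be eliminated from existential formulas of Linear Integer
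Arithmetic (LIA), Linear Real Arithmetic (LRA), and Linear Integer Real
Arithmetic (LIRA), in polynomial time and with output of linear size. We give a
short proof of this theorem that treats the three theories at once. The
algorithm is a substitution: each variable becomes a tuple of length five, and
each atom is read in the lexicographic order. Its correctness rests on one
application of Ramsey's theorem and on the convergence of bounded monotone
sequences. The proof also shows that whenever an infinite clique exists, there
is one of the form $\bm a+K^i\bm d+K^{-i}\bm e$, $i=1,2,\ldots$
\end{abstract}

\section{Introduction}\label{sec:intro}

Deductive verification turns questions about programs into formulas. For
numeric programs these often belong to LIA, LRA, or LIRA, whose existential
fragments are well supported by SMT solvers. Safety fits this pattern, since
checking an invariant is a first-order task. Termination does not, since it
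concerns infinite runs. However, an infinite run that never repeats a
configuration is an infinite clique in the transitive closure of the step
relation. It is therefore useful to have a quantifier for infinite cliques that
can be compiled away before the solver is called.

\subsubsection*{Ramsey quantifiers and their elimination}
The formula $\ram\bm x,\bm y\colon\varphi(\bm x,\bm y,\bm z)$ says that there
are pairwise distinct vectors $\bm a_1,\bm a_2,\ldots$ with
$\varphi(\bm a_i,\bm a_j,\bm z)$ whenever $i<j$. Schmerl and
Simpson~\cite{SS82} eliminated the undirected, one-dimensional version of this
quantifier from Presburger arithmetic, and Lenski~\cite{Len91} studied Ramsey
quantifiers in ordered abelian groups. Dang and Ibarra~\cite{DI02} handled
vectors of integers and reals, by a procedure that needs quantifier-free input
and introduces quantifier alternations. Automata give an exponential-time
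procedure for LIA~\cite{BGLZ22}. Finally, Bergstr\"a\ss er, Ganardi, Lin, and
Zetzsche~\cite{BGLZ24} showed that in all three theories, an existential input
can be turned into an existential output of linear size, in polynomial time.

Their proof has four stages. First, existential quantifiers are absorbed into
the Ramsey quantifier, one variable at a time, by arguments that go through
classical quantifier elimination. Second, cliques of a conjunction of integer
constraints are described by admissible profiles, which are then realized by
arithmetic progressions. Third, real constraints receive a richer kind of
profile, which records limits and directions of convergence. In both cases,
Boolean structure is handled by guessing a set of atoms. Fourth, mixed formulas
are separated into integer and real subformulas, and the two procedures are
combined. Lichtner et al.~\cite{LBGLZ25} have since made the encodings more
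compact and implemented them. They keep this architecture, and they name the
separation as a remaining source of overhead. We know of no other proof of the
linear bound.

\subsubsection*{Contributions}
We prove the theorem of~\cite{BGLZ24} (Theorems~5.1, 6.1, and~7.1 there),
including its variants over $\Q$, by a single argument. It uses no classical
quantifier elimination, no profiles, no guessing of atoms, and no separation of
the formula. The absorption of existential quantifiers, which is the first
stage in~\cite{BGLZ24}, becomes a corollary.

\paragraph{Key ingredients.}
The first ingredient is to describe a whole clique by one symbolic edge.
Consider the sequence $a_i=a+K^id+K^{-i}e$ for a large integer $K$. An edge
$(a_i,a_j)$ with $1\le i<j$ involves five orders of magnitude,
\[ K^j,\quad K^i,\quad 1,\quad K^{-i},\quad K^{-j}, \]
and numbers written in these units are compared lexicographically. Accordingly,
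our algorithm substitutes
\begin{equation}\label{eq:subst}
x\mapsto(0,d,a,e,0),\qquad y\mapsto(d,0,a,0,e),\qquad z\mapsto(0,0,z,0,0)
\end{equation}
for the clique variables and the parameters. It replaces each existentially
quantified variable by five fresh ones, and it reads every atom
lexicographically. For an integer variable, the first three entries are
integers and the last two are zero.

The second ingredient shows that this misses no clique. From an arbitrary
clique, together with the values of the existential variables on its edges, we
read off the five entries by the explicit formulas~\eqref{eq:extract}. The
unbounded scales come from differences of integer parts, and the small scales
come from limits of fractional parts. These formulas preserve the truth value
of every atom, so the Boolean structure of the input plays no role. They also
apply to all variables alike, so existential quantifiers need no separate
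treatment.

\paragraph{Sources of the ideas.}
Describing a clique by a base point, a direction of divergence, and a direction
of convergence is due to~\cite{BGLZ24}, where cliques are found as subsequences
of $\bm a-\frac1k\bm d_c+k\bm d_\infty$. From there we also take the use of
Ramsey's theorem to make a clique monotone, and the choice of differences of
its members as directions. The analysis of cliques through unboundedness and
convergence goes back to~\cite{DI02}. Splitting reals into integer and
fractional parts is standard~\cite{Wei99,BGLZ24}; we split only values inside
the proof, never the formula. Lexicographic computation with infinite and
infinitesimal quantities is familiar from Hahn's embedding
theorem~\cite{Hahn07}, from virtual substitution~\cite{LW93}, and from the
treatment of strict inequalities in SMT solvers~\cite{DM06}. Geometric
sequences serve as witnesses of non-termination in~\cite{LH18}. What we add is
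the substitution~\eqref{eq:subst} and the proof that it is complete
(Lemma~\ref{lem:extract}).

\section{Two Detailed Examples}\label{sec:examples}

We run the substitution on two small inputs before proving it correct.

\paragraph{Growth over the integers.}
Consider the LIA formula $\exists w\colon y=2x+3w\wedge w>0$. We omit the last
two entries of each tuple, which are zero, and write $(h_1,h_2,h_3)$ for $w$.
The two atoms become
\[
(d,0,a)=2\cdot(0,d,a)+3\cdot(h_1,h_2,h_3)
\qquad\text{and}\qquad (h_1,h_2,h_3)>_{\mathrm{lex}}(0,0,0).
\]
One solution is $d=3$, $a=0$, $(h_1,h_2,h_3)=(1,-2,0)$. For $K\ge3$ it yields
the clique $a_i=3K^i$, with the value $w=K^j-2K^i$ on the edge $(a_i,a_j)$.

\paragraph{Convergence and rounding.}
Now let all variables be real and consider
\[ x+z<2y\quad\wedge\quad y<z\quad\wedge\quad\lfloor y\rfloor=z'. \]
Under~\eqref{eq:subst}, the first two atoms say that
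\[ (2d,\,-d,\,a-z,\,-e,\,2e)\qquad\text{and}\qquad(-d,\,0,\,z-a,\,0,\,-e) \]
are lexicographically positive. This holds exactly when $d=0$, $a=z$, and
$e<0$. The third atom requires $z'$ to be an integer with
\[
(0,0,z',0,0)\le_{\mathrm{lex}}(0,0,z,0,e)<_{\mathrm{lex}}(0,0,z'+1,0,0),
\]
which means $z'<z\le z'+1$. So an infinite clique exists exactly when $z'$ is
the largest integer strictly below $z$, and then $a_i=z-K^{-i}$ is one for
large $K$.

\section{Preliminaries}\label{sec:prelim}

Bold letters denote vectors, and $\sgn r\in\{-1,0,1\}$ is the sign of $r\in\R$.
The \emph{size} of a formula is its length, where an occurrence of a variable
counts as one symbol. Integer constants and coefficients may be written in
binary.

\subsection*{Linear arithmetics}
LIA, LRA, and LIRA are the first-order theories of
\[
\langle\Z;+,<,0,1\rangle,\qquad\langle\R;+,<,0,1\rangle,\qquad
\langle\R;\lfloor\cdot\rfloor,+,<,0,1\rangle,
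\]
respectively. To treat them together, we give each variable a \emph{type},
integer or real, and a \emph{valuation} must assign integers to the integer
variables. LIA has only integer variables and LRA has only real ones. LIRA has
both, because the integer type can be expressed by $v=\lfloor v\rfloor$. An
\emph{existential formula} consists of a block of existential quantifiers
followed by a Boolean combination of atoms $s<t$ and $s=t$.

\subsection*{Ramsey quantifier}
Let $\bm x$ and $\bm y$ have the same length and the same types. An
\emph{infinite clique} of $\varphi(\bm x,\bm y,\bm z)$ for a valuation $\bm c$
of $\bm z$ is a sequence $\bm a_1,\bm a_2,\ldots$ of pairwise distinct
valuations of $\bm x$ with $\varphi(\bm a_i,\bm a_j,\bm c)$ for all $i<j$. The
formula $\ram\bm x,\bm y\colon\varphi$ holds at $\bm c$ if such a sequence
exists. If there are several positions $k$ for which neither $x_k$ nor $y_k$
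occurs in $\varphi$, then deleting all but one of them does not change the
meaning. So we may assume that the length of $\bm x$ is at most linear in the
size of $\varphi$.

We use Ramsey's theorem for triples.

\begin{theorem}[\cite{Ram30}]\label{thm:ramsey}
If the three-element subsets of $\{1,2,\ldots\}$ are colored with finitely many
colors, then there is an infinite set whose three-element subsets all have the
same color.
\end{theorem}

\section{Ramsey quantifiers in LIA, LRA, and LIRA}\label{sec:main}

This section proves the elimination theorem. Its variant over the rationals
follows at the end.

\begin{theorem}\label{thm:main}
Let $\Th$ be LIA, LRA, or LIRA. From an existential $\Th$-formula
$\varphi(\bm x,\bm y,\bm z)$ one can compute, in polynomial time, an
existential $\Th$-formula $\psi(\bm z)$ of linear size that is equivalent to
$\ram\bm x,\bm y\colon\varphi(\bm x,\bm y,\bm z)$.
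\end{theorem}

Write $\varphi$ as $\exists\bm w\colon\theta(\bm x,\bm y,\bm w,\bm z)$ with
$\theta$ quantifier-free. Working from the inside out, replace each subterm
$\lfloor t\rfloor$ by a fresh integer variable $v$, append $v$ to $\bm w$, and
add the conjunct $v\le t\wedge t<v+1$ to $\theta$. Since $t$ determines $v$,
this is also correct under negations.\footnote{If congruences $s\equiv_k t$ are
admitted in LIA, they can be removed in the same way: replace the atom by $r=0$
and add the conjunct $s=t+kq+r\wedge0\le r<k$, with fresh $q$ and $r$.} No
symbol is duplicated more than once, so the size stays linear. Finally, add the
conjunct $\bm x\ne\bm y$ to $\theta$. None of this changes the infinite
cliques.

We regard the constant $1$ as one more entry of $\bm z$, whose value is always
$1$. Each atom $s<t$ or $s=t$ of $\theta$ is then a condition on the sign of
$\ell=t-s$, which is a linear form in $(\bm x,\bm y,\bm w,\bm z)$ with integer
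coefficients. Let $L$ be the finite set of these forms.

Fix a valuation $\bm c$ of $\bm z$. A \emph{witnessed clique} is a family of
valuations
\[ \bm u_{ij}=(\bm a_i,\bm a_j,\bm b_{ij},\bm c)\qquad(1\le i<j) \]
that all satisfy $\theta$. Since $\theta$ implies $\bm x\ne\bm y$, the formula
$\ram\bm x,\bm y\colon\varphi$ holds at $\bm c$ if and only if there is a
witnessed clique.

\subsection*{Cliques in terms of templates}
A \emph{template} for $\bm c$ is a tuple $G=(\bm g_1,\ldots,\bm g_5)$ of real
vectors, each with one coordinate per variable of $(\bm x,\bm y,\bm w,\bm z)$,
that has the shape
\begin{equation}\label{eq:template}
\begin{array}{c|cccc}
        & \bm x & \bm y & \bm w   & \bm z\\ \hline
\bm g_1 & \bm 0 & \bm d & \bm h_1 & \bm 0\\
\bm g_2 & \bm d & \bm 0 & \bm h_2 & \bm 0\\
\bm g_3 & \bm a & \bm a & \bm h_3 & \bm c\\
\bm g_4 & \bm e & \bm 0 & \bm h_4 & \bm 0\\
\bm g_5 & \bm 0 & \bm e & \bm h_5 & \bm 0
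\end{array}
\end{equation}
and such that, in the coordinate of each integer variable,
$\bm g_1,\bm g_2,\bm g_3$ are integers and $\bm g_4,\bm g_5$ are zero.

For $\ell\in L$, let $\sgn\ell(G)$ be the sign of the first nonzero number
among $\ell(\bm g_1),\ldots,\ell(\bm g_5)$, or $0$ if all five vanish. We say
that $G$ \emph{satisfies} $\theta$ if $\theta$ is true when its atoms are
evaluated according to these signs. A template $G$ and a valuation $\bm u$
\emph{agree} if $\sgn\ell(G)=\sgn\ell(\bm u)$ for all $\ell\in L$. In that case
they make the same atoms true, so $G$ satisfies $\theta$ if and only if $\bm u$
does.

The next two lemmas show that a witnessed clique exists if and only if some
template satisfies $\theta$. We begin with the easy direction.

\begin{lemma}\label{lem:realize}
If a template $G$ for $\bm c$ satisfies $\theta$, then for every sufficiently
large integer $K$, the vectors
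\begin{equation}\label{eq:realize}
\bm u_{ij}=K^j\bm g_1+K^i\bm g_2+\bm g_3+K^{-i}\bm g_4+K^{-j}\bm g_5
\qquad(1\le i<j)
\end{equation}
form a witnessed clique.
\end{lemma}

\begin{proof}
By~\eqref{eq:template}, we have $\bm u_{ij}=(\bm a_i,\bm a_j,\bm b_{ij},\bm c)$
with $\bm a_i=\bm a+K^i\bm d+K^{-i}\bm e$, and integer variables receive
integer values. Each of the five weights in~\eqref{eq:realize} is at least $K$
times the next. So if $\ell(\bm g_r)$ is the first nonzero number among
$\ell(\bm g_1),\ldots,\ell(\bm g_5)$ and
$K|\ell(\bm g_r)|>\sum_{s>r}|\ell(\bm g_s)|$, then $\ell(\bm u_{ij})$ has the
sign of $\ell(\bm g_r)$ for all $i<j$. If all five numbers vanish, then so does
$\ell(\bm u_{ij})$. As $L$ is finite, for large $K$ every $\bm u_{ij}$ agrees
with $G$ and hence satisfies $\theta$.
\end{proof}

\subsection*{Extracting a template}
Call an array $(s_{ij})_{1\le i<j}$ of reals \emph{homogeneous} if each of the
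three signs
\[ \sgn s_{ij},\qquad\sgn(s_{ik}-s_{ij}),\qquad\sgn(s_{jk}-s_{ik}) \]
is the same for all $i<j<k$. By Theorem~\ref{thm:ramsey}, finitely many arrays
can be made homogeneous simultaneously, by restricting to an infinite set of
indices and renumbering.

The \emph{rows} $(s_{ij})_{j>i}$ of a homogeneous array are all constant, all
strictly increasing, or all strictly decreasing. If the array is also bounded,
then the limits $s_{i\infty}=\lim_js_{ij}$ exist. Letting $k\to\infty$ in
$s_{jk}-s_{ik}$ shows that they form a weakly monotone sequence, so
$s_{\infty\infty}=\lim_is_{i\infty}$ exists as well.

\begin{lemma}\label{lem:extract}
If there is a witnessed clique, then some template for $\bm c$ satisfies
$\theta$.
\end{lemma}

\begin{proof}
Split the witnessed clique as $\bm u_{ij}=\bm n_{ij}+\bm f_{ij}$, where
$\bm n_{ij}=\lfloor\bm u_{ij}\rfloor$ coordinatewise. We may assume that every
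coordinate of $(\bm f_{ij})$ is homogeneous, and that so are the arrays
$\ell(\bm u_{ij})$, $\ell(\bm n_{ij})$, and $\ell(\bm f_{ij})$ for all
$\ell\in L$. Since the $\bm f_{ij}$ are bounded, the limits $\bm f_{i\infty}$
and $\bm f_{\infty\infty}$ exist. Define $G$ by
\begin{equation}\label{eq:extract}
\begin{aligned}
\bm g_1&=\bm n_{13}-\bm n_{12},\\
\bm g_2&=\bm n_{34}-\bm n_{24},\\
\bm g_3&=\bm n_{12}+\bm n_{24}-\bm n_{14}+\bm f_{\infty\infty},\\
\bm g_4&=\bm f_{2\infty}-\bm f_{\infty\infty},\\
\bm g_5&=\bm f_{12}-\bm f_{1\infty}.
\end{aligned}
\end{equation}

We first check that $G$ is a template. Let $\bm p_i$ and $\bm q_i$ be the
integer and fractional parts of $\bm a_i$. In the $\bm x$-block,
$(\bm n_{ij},\bm f_{ij})$ equals $(\bm p_i,\bm q_i)$; in particular,
$\bm q_\infty=\lim_i\bm q_i$ exists. In the $\bm y$-block, it equals
$(\bm p_j,\bm q_j)$. Substituting into~\eqref{eq:extract} gives the first two
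columns of~\eqref{eq:template}, with
\[
\bm d=\bm p_3-\bm p_2,\qquad\bm a=\bm p_2+\bm q_\infty,\qquad
\bm e=\bm q_2-\bm q_\infty.
\]
The $\bm z$-block does not depend on $i$ and $j$, which gives the last column.
In the coordinate of an integer variable all $\bm f_{ij}$ vanish, so there
$\bm g_1,\bm g_2,\bm g_3$ are integers and $\bm g_4,\bm g_5$ are zero.

It remains to show that $G$ agrees with the $\bm u_{ij}$. Fix $\ell\in L$ and
write
\[
\ell(\bm u_{ij})=N_{ij}+F_{ij},\qquad
N_{ij}=\ell(\bm n_{ij}),\quad F_{ij}=\ell(\bm f_{ij}).
\]
The $N_{ij}$ are integers and the $F_{ij}$ are bounded. Let $\sigma$ be the
common sign of all $\ell(\bm u_{ij})$, and put $\gamma_r=\ell(\bm g_r)$. We
show $\sigma=\sgn\ell(G)$ by going through $\gamma_1,\ldots,\gamma_5$ in order.
\begin{enumerate}
\item If $\gamma_1=N_{13}-N_{12}$ is nonzero, then $(N_{1j})_j$ is a strictly
monotone sequence of integers. Hence $\ell(\bm u_{1j})$ tends to $\pm\infty$,
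with the sign of $\gamma_1$. So $\sigma=\sgn\gamma_1$.

\item Otherwise, all rows of $(N_{ij})$ are constant, say $N_{ij}=N_i$. If
$\gamma_2=N_3-N_2$ is nonzero, then $(N_i)_i$ is strictly monotone by
homogeneity. Hence $\ell(\bm u_{i,i+1})$ tends to $\pm\infty$, with the sign of
$\gamma_2$. So $\sigma=\sgn\gamma_2$.

\item Otherwise, all $N_{ij}$ equal one integer $N$, and
$\gamma_3=N+F_{\infty\infty}=\lim_i\lim_j\ell(\bm u_{ij})$. If this is nonzero,
then $\sigma=\sgn\gamma_3$.

\item Otherwise, $N=-F_{\infty\infty}$, and
$\gamma_4=N+F_{2\infty}=\lim_j\ell(\bm u_{2j})$. If this is nonzero, then
$\sigma=\sgn\gamma_4$.

\item Otherwise, $N=-F_{2\infty}$, so $\ell(\bm u_{23})=F_{23}-F_{2\infty}$.
The rows of $(F_{ij})$ are all constant, all strictly increasing, or all
strictly decreasing, so this number has the same sign as
$F_{12}-F_{1\infty}=\gamma_5$. So $\sigma=\sgn\gamma_5$, also when
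$\gamma_5=0$.
\end{enumerate}
Thus $G$ agrees with valuations that satisfy $\theta$, and therefore satisfies
$\theta$ itself.
\end{proof}

\subsection*{Construction of the formula}
To finish the proof of Theorem~\ref{thm:main}, we write down that some template
satisfies $\theta$. In~\eqref{eq:template}, read $\bm d,\bm a,\bm e$ as fresh
variables with the types of $\bm x$, and $\bm h_1,\ldots,\bm h_5$ as fresh
variables with the types of $\bm w$. Put $\bm z$ in place of $\bm c$, and put
$0$ in place of each integer variable in $\bm e,\bm h_4,\bm h_5$.

For a term $t$ of $\theta$, let $t_r$ be the result of substituting the $r$-th
row of~\eqref{eq:template} into $t$. In particular, an additive constant is
kept in $t_3$ and becomes $0$ in the other $t_r$. Obtain
$\theta^{\mathrm{lex}}$ from $\theta$ by replacing each atom $s=t$ by
$\bigwedge_{r=1}^5s_r=t_r$, and each atom $s<t$ by $\lambda_1$, where
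\[
\lambda_5:=(s_5<t_5),\qquad
\lambda_r:=\bigl(s_r<t_r\vee(s_r=t_r\wedge\lambda_{r+1})\bigr)
\quad(1\le r\le4).
\]
The output is
\[
\psi(\bm z):=\exists\bm d,\bm a,\bm e,\bm h_1,\ldots,\bm h_5\colon
\theta^{\mathrm{lex}}.
\]
By construction, $\psi(\bm c)$ holds if and only if some template for $\bm c$
satisfies $\theta$. By Lemmas~\ref{lem:realize} and~\ref{lem:extract}, this is
equivalent to $\ram\bm x,\bm y\colon\varphi(\bm x,\bm y,\bm c)$.

Each atom is replaced by at most nine atoms, none longer than the original, and
each bound variable by at most five variables. So $\psi$ has linear size and is
computable in polynomial time. It contains no floors and uses only the types
that occur in $\theta$, so it is an existential $\Th$-formula. This proves
Theorem~\ref{thm:main}.\qed

\medskip
The same formula works over the rationals.

\begin{theorem}\label{thm:rational}
Theorem~\ref{thm:main} also holds over $\langle\Q;+,<,0,1\rangle$ and over
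$\langle\Q;\lfloor\cdot\rfloor,+,<,0,1\rangle$.
\end{theorem}

\begin{proof}
Let $\bm c$ be rational. If $\psi(\bm c)$ holds over $\Q$, then a rational
template satisfies $\theta$, and the witnessed clique~\eqref{eq:realize} is
rational.

Conversely, a rational witnessed clique is also a real one, so
$\theta^{\mathrm{lex}}$ has a real solution at $\bm c$. Fix the values of the
integer variables in this solution. Also fix, for each atom, which of $<,=,>$
holds between its two sides. What remains is a solvable system of linear
equations and strict inequalities with rational coefficients. Rational points
are dense in the affine space defined by the equations, so the system has a
rational solution. Hence $\psi(\bm c)$ holds over $\Q$.
\end{proof}

\section{Applications}\label{sec:applications}

The applications in~\cite{BGLZ24} to monadic decomposability, linear liveness,
and well-quasi-orders use only the statements of Theorems~\ref{thm:main}
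and~\ref{thm:rational}, so they carry over unchanged. The same goes for
eliminating Ramsey quantifiers from arbitrary first-order formulas, without the
size bound, because in each of the three theories every formula is effectively
equivalent to an existential one~\cite{Pre29,Fou26,Wei99}. We record two
consequences of the proof itself.

\subsection*{Geometric cliques}
Lemmas~\ref{lem:extract} and~\ref{lem:realize} together give an explicit
clique, with no need to pass to a subsequence.

\begin{corollary}
If an existential formula of LIA, LRA, or LIRA has an infinite clique for
$\bm c$, then it has one of the form $\bm a_i=\bm a+K^i\bm d+K^{-i}\bm e$,
where $K\ge2$ is an integer. In the coordinates of integer variables, $\bm a$
and $\bm d$ are integers and $\bm e$ is zero.
\end{corollary}

\subsection*{Absorbing existential quantifiers}
The structural result on which the original proof is built now takes a few
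lines.

\begin{corollary}[{\cite[Theorem~4.1]{BGLZ24}}]
For every existential LIRA formula $\varphi$, the formula
$\ram\bm x,\bm y\colon\exists\bm w\colon\varphi(\bm x,\bm y,\bm w,\bm z)$ is
equivalent to
\[
\ram(\bm x,\bm v_1,\bm v_2),(\bm y,\bm w_1,\bm w_2)\colon
\varphi(\bm x,\bm y,\bm v_1+\bm w_2,\bm z)\wedge\bm x\ne\bm y,
\]
where $\bm v_1,\bm v_2,\bm w_1,\bm w_2$ have the types of $\bm w$.
\end{corollary}

\begin{proof}
The second formula clearly implies the first. If the first holds, then
Lemmas~\ref{lem:extract} and~\ref{lem:realize}, applied to
$\exists\bm w\colon\varphi$, give a witnessed clique with
$\bm b_{ij}=\bm b'_i+\bm b''_j$, where
\[
\bm b'_i=K^i\bm h_2+\bm h_3+K^{-i}\bm h_4,\qquad
\bm b''_j=K^j\bm h_1+K^{-j}\bm h_5.
\]
Both vectors respect the types. After restricting them to the coordinates of
$\bm w$, the sequence $(\bm a_i,\bm b'_i,\bm b''_i)_{i\ge1}$ is a clique for
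the second formula.
\end{proof}

\section{Conclusion and Future Work}

In existential linear arithmetic, an infinite clique exists exactly when a
single edge of a fixed shape exists in a lexicographic power of the domain.
This reduces the elimination of Ramsey quantifiers to a substitution, which is
the same for integers, reals, and their combination.

We have not implemented the translation. Since it avoids separating mixed
formulas, it would be interesting to compare it with the tool
of~\cite{LBGLZ25}, particularly on LIRA. The proof depends on linearity, which
lets every atom commute with the formulas~\eqref{eq:extract}. It therefore does
not address the question from~\cite{BGLZ24} about non-linear real arithmetic.

\end{document}
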